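\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Mmc}{\mathcal{M}}
\newcommand{\Amc}{\mathcal{A}}
\newcommand{\Smc}{\mathcal{S}}
\newcommand{\Lmc}{\mathcal{L}}
\newcommand{\ALCHI}{\ensuremath{\mathcal{ALCHI}}\xspace}
\newcommand{\ELHI}{\ensuremath{\mathcal{ELHI}_\bot}\xspace}
\newcommand{\DLh}{\ensuremath{\textit{DL-Lite}^{\mathcal H}_{\textit{horn}}}\xspace}
\newcommand{\DLb}{\ensuremath{\textit{DL-Lite}^{\mathcal H}_{\textit{bool}}}\xspace}
\newcommand{\cc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\ALT}{\cc{ALogTime}\xspace}
\newcommand{\LS}{\cc{LogSpace}\xspace}
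\newcommand{\PT}{\cc{P}\xspace}
\newcommand{\NP}{\cc{NP}\xspace}
\newcommand{\coNP}{\cc{co-NP}\xspace}
\newcommand{\PS}{\cc{PSpace}\xspace}
\newcommand{\Next}{{\bigcirc}}

\title{Temporal Conjunctive Query Answering Beyond \textit{DL-Lite}:\\
The Exact Range of the \textsc{ALogTime} Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Temporal conjunctive queries (TCQs) combine conjunctive queries by negation and the operators of linear temporal logic. They are evaluated over a sequence of fact bases and an ontology, some of whose predicates may be rigid. Borgwardt and Thost showed that TCQ entailment for \DLh ontologies is \ALT-complete in data complexity and \PS-complete in combined complexity.

We determine how far the \ALT bound extends. It holds for every equality-free first-order ontology that has two properties, which we call separability and boundedness. For \ALCHI and for frontier-guarded existential rules, with any choice of rigid predicates, this is exact: if one of the properties fails, then some TCQ is \LS-hard. The criterion is decidable for \ALCHI ontologies in normal form. It is satisfied by a class of existential rules that contains both \DLh and multi-linear rules, and for bounded arity this class also retains the \PS bound. For large classes of the remaining ontologies, we prove a dichotomy between \PT and \coNP.
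\end{abstract}

\section{Introduction}

An ontology lets users query data in the vocabulary of their domain and obtain answers that the data only implies. If the data changes over time, then queries also have to relate different moments. \emph{Temporal conjunctive queries} (TCQs)~\cite{BBL} do this by using conjunctive queries (CQs) as the propositions of linear temporal logic (LTL). The ontology holds at every moment, and some predicates can be declared \emph{rigid}, so that their extension never changes.

For ontologies in \DLh, every TCQ can be evaluated in \ALT, whichever predicates are rigid~\cite[Thm.~6.4]{BT}. Many simple axioms lie outside of this logic. A hospital may, for instance, want to state
\begin{gather*}
\mathsf{Prescribed}(p,d,x)\land\mathsf{Administered}(p,d,y)\to\exists z.\mathsf{Treatment}(p,d,z),\\
\exists\mathsf{ContactWith}.\mathsf{Carrier}\sqsubseteq\mathsf{Exposed}.
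\end{gather*}
Without time, both axioms admit first-order rewritings. With time, they behave very differently. We show that the first one always yields \ALT data complexity. So does the second one if $\mathsf{Carrier}$ and $\mathsf{Exposed}$ are rigid, but it makes TCQ entailment \coNP-hard if only $\mathsf{Exposed}$ is rigid. Worst-case results about whole logics cannot make such distinctions. In this article, we therefore classify individual ontologies together with their rigid predicates.

\subsection{Related Work}

TCQs were introduced by Baader, Borgwardt, and Lippmann for expressive description logics (DLs)~\cite{BBL}. For $\mathcal{EL}$, rigid concept names already cause \coNP-hardness in data complexity~\cite{BTel}. The closest work is that of Borgwardt and Thost~\cite{BT}. They prove the \ALT and \PS bounds for \DLh, and a \coNP bound in data complexity for \ALCHI, all with rigid roles. They also propose to study extensions of \DLh.

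The idea of classifying an ontology by its hardest query is due to Lutz and Wolter~\cite{LW}, in the atemporal setting. That line of work is closely tied to constraint satisfaction problems (CSPs)~\cite{BCLW,FKL}. A finite-domain CSP is first-order definable or \LS-hard~\cite{LT}, and pumping arguments yield a finer classification for $\mathcal{EL}$~\cite{LS}. Individual temporal queries have been classified for propositional LTL ontologies~\cite{KRSZ} and for monadic temporal Datalog~\cite{AGRZ}. These results do not cover TCQs. Rigid predicates couple an unbounded number of copies of the ontology, and a TCQ can make a nondeterministic choice in each of them.

We use several known techniques: types that consist of CQs~\cite{BCLW}, structures of large girth~\cite{FV}, the product of a link and a square from~\cite{LLT}, and the saturation behind Datalog rewritings of frontier-guarded rules~\cite{BBC}.

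\subsection{Contributions}

We introduce two properties of an ontology~$\Omc$ with rigid predicates~$\Sigma$. Informally, $(\Omc,\Sigma)$ is \emph{bounded} if contradictions have small causes. It is \emph{separable} if choices made at two different moments interact only through the individuals they mention. The first theorem concerns data complexity.

\begin{theorem}\label{thm:main}
Let $\Omc$ be a satisfiable ontology formulated in \ALCHI or by frontier-guarded Horn rules, and let $\Sigma$ be any finite set of rigid predicates.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $(\Omc,\Sigma)$ is separable and bounded, then entailment is in \ALT for every TCQ, and \ALT-complete for some TCQ.
\item Otherwise, entailment of some TCQ is \LS-hard. If $(\Omc,\Sigma)$ is not separable, then entailment of some TCQ is \coNP-hard.
\item Assume that $\Omc$ consists of frontier-guarded Horn rules, or is an \ALCHI ontology in rule form, or is an \ALCHI ontology and no role is rigid. Then entailment is in \PT for every TCQ or \coNP-hard for some TCQ.
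\item For \ALCHI ontologies in rule form, it is decidable whether \textnormal{(a)} applies.
\end{enumerate}
\end{theorem}

Part~(a) holds for all equality-free first-order ontologies. Unless $\ALT=\LS$, parts (a) and~(b) describe exactly for which ontologies in the two languages the bound of~\cite{BT} is valid. \emph{Rule form} covers \DLb, \ELHI, and the usual normal form of \ALCHI. For \ALCHI, \coNP-hardness implies \coNP-completeness~\cite[Thm.~7.15]{BT}.

Part~(a) also applies to a syntactic class. We call a Horn rule \emph{frontier-complete} if every body atom contains all variables that the body shares with the head. This class contains \DLh, linear and multi-linear rules~\cite{CGL}, all constraints that forbid a CQ, and the first axiom above.

\begin{theorem}\label{thm:fc}
For frontier-complete rules and arbitrary rigid predicates, TCQ entailment is \ALT-complete in data complexity. If the arity of predicates is bounded, it is \PS-complete in combined complexity.
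\end{theorem}

Theorems~4.2 and~6.4 of~\cite{BT} are the special case of \DLh.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:char} introduces the two properties, and Sections~\ref{sec:upper} and~\ref{sec:fc} prove the upper bounds. Section~\ref{sec:lower} shows that both properties are necessary, and Section~\ref{sec:beyond} treats parts (c) and~(d). The longer proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ontologies}

An \emph{ontology}~$\Omc$ is a finite, satisfiable set of first-order sentences without equality, constants, or function symbols. A \emph{CQ} is an existentially quantified conjunction of relational atoms, which may contain individual names. An \emph{$m$-CQ} has at most $m$ quantified variables. Without equality, a domain element can be cloned without changing the truth of any formula. The unique name assumption is hence immaterial, and we make it only where convenient.

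A \emph{rule} has the form $\forall\bar x\bar y.\,\beta(\bar x,\bar y)\to\eta_1(\bar x)\lor\dots\lor\eta_j(\bar x)$, where the \emph{body}~$\beta$ is a conjunction of atoms and the $\eta_i$ are CQs. The free variables~$\bar x$ of the head form the \emph{frontier}. If the body is empty, the frontier has at most one variable. A rule is \emph{Horn} if $j\le1$, and a \emph{constraint} if $j=0$. It is \emph{frontier-guarded}~\cite{BLMS} if its body is empty or some body atom contains~$\bar x$. It is \emph{frontier-complete} if it is Horn and every body atom contains~$\bar x$.

In DLs, predicates are unary (concept names) or binary (role names). An \ALCHI ontology consists of inclusions between possibly inverse roles, and of concept inclusions (CIs) between concepts built with $\top,\lnot,\sqcap,\sqcup,\exists R,\forall R$. It is in \emph{rule form} if all CIs have the form $C\sqsubseteq D_1\sqcup\dots\sqcup D_j$, where $C$ and the $D_i$ use only $\top,\sqcap,\exists R$. Requiring $j\le1$ gives \ELHI. Every \ALCHI ontology has a \emph{normal form}, which is a model-conservative extension by fresh concept names. Its CIs have the forms $A_1\sqcap\dots\sqcap A_i\sqsubseteq B_1\sqcup\dots\sqcup B_j$, $A\sqsubseteq\exists R.B$, and $\exists R.A\sqsubseteq B$. Ontologies in rule form, and hence those in normal form, consist of frontier-guarded rules.

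\subsection{Temporal Conjunctive Queries}

We fix a finite set~$\Sigma$ of \emph{rigid} predicates. All others, including fresh ones, are \emph{flexible}. A \emph{temporal knowledge base} (TKB) consists of~$\Omc$ and \emph{ABoxes} $\Amc_0,\dots,\Amc_n$, which are finite sets of ground atoms. A model of it is a sequence $(\Imc_t)_{t\ge0}$ of models of~$\Omc$ that have the same domain, agree on~$\Sigma$ and on all individual names, and satisfy $\Imc_t\models\Amc_t$ for $t\le n$.

A \emph{TCQ}~$\Phi$ is built from Boolean CQs by the Boolean connectives and the operators next~($\Next$), previous, until, and since. We write $\Box_P$ for ``now and always in the past''. A TCQ is \emph{entailed} (\emph{satisfiable}) if it holds at time point~$n$ in every (some) model. Since TCQs are closed under negation, we work with satisfiability. We can assume that the CQs in~$\Phi$ are connected. In data complexity, $\Omc$, $\Sigma$, and~$\Phi$ are fixed. As in~\cite{LW}, queries and data may use predicates that do not occur in~$\Omc$.

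\subsection{Reasoning with TCQs}

It is convenient to forget the order of the time points.

\begin{definition}[History]
A \emph{fact} is a pair $(t,\alpha)$, where $t$ is a time point and $\alpha$ is a ground atom or a negated Boolean CQ. A \emph{history}~$J$ is a finite set of facts. It is \emph{positive} if it contains no negated CQ. Its individual names and time points are its \emph{nodes}.

A \emph{model} of~$J$ is a non-empty family $(\Imc_t)_{t\in T}$ of models of~$\Omc$ that have the same domain and agree on~$\Sigma$ and on all individual names, such that $t\in T$ and $\Imc_t\models\alpha$ for all $(t,\alpha)\in J$.
\end{definition}

We write $J+f$ for $J\cup\{f\}$, and say that $J$ \emph{entails $q$ at~$t$} if $J+(t,\lnot q)$ is unsatisfiable. A model can be extended to more time points by repeating one of its members. A \emph{homomorphism} $J\to K$ maps individuals to individuals and time points to time points such that facts are mapped to facts. We then call $J$ a \emph{preimage} of~$K$. Preimages of satisfiable histories are satisfiable.

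For a set~$B$ of nodes, the \emph{sum} $X\oplus_BY$ is the union of~$X$ and a copy of~$Y$ in which all nodes outside of~$B$ are replaced by fresh ones. Up to renaming, $\oplus_B$ is associative and commutative.

For finite~$T$, the ontology $\Omc_T$ contains one copy of~$\Omc$ for each $t\in T$, with separate copies of the flexible predicates. Its models correspond to the families indexed by~$T$. If $\Omc$ is Horn, then every satisfiable positive history thus has a \emph{universal model}, given by the chase, which satisfies exactly the entailed CQs. Hence, for Horn ontologies,
\begin{equation}\label{eq:convex}
\text{every unsatisfiable history has an unsatisfiable subset with at most one negated CQ.}
\end{equation}

A \emph{schema}~$\Smc$ consists of finitely many predicates and finitely many CQs $q(\bar x)$ over them without individual names. An \emph{$\Smc$-history} uses only atoms over these predicates and negations $\lnot q(\bar c)$ of instances of these CQs. A schema is \emph{plain} if its CQs have no free variables.

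\begin{lemma}\label{lem:encode}
Let $\Smc$ be a schema.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Every $\Smc$-history~$J$ can be translated into an equisatisfiable history~$J'$ over a fixed plain schema, whose CQs are connected if those of~$\Smc$ are. If $J'$ has an unsatisfiable subset of at most $b$ facts, then so does~$J$.
\item Satisfiability of $\Smc$-histories reduces to satisfiability of a fixed TCQ~$\Theta_\Smc$.
\end{enumerate}
Both reductions are first-order.
\end{lemma}
\begin{proof}
(a) Replace each fact $(t,\lnot q(c_1,\dots,c_k))$ with $k\ge1$ by the atoms $E_{q,i}(e,c_i)$ and by $\lnot\exists z\bar x.\bigwedge_iE_{q,i}(z,x_i)\land q(\bar x)$, all at~$t$. Here the $E_{q,i}$ are fresh predicates, and $e$ is a fresh individual for each fact. The new facts imply the old ones.

Conversely, let $K\subseteq J'$. Let $J_0\subseteq J$ contain the unchanged facts in~$K$ and the facts whose individual~$e$ occurs in~$K$, so that $|J_0|\le|K|$. A model of~$J_0$ with unique names becomes a model of~$K$ if we interpret each $E_{q,i}$ exactly as asserted in~$K$.

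(b) After (a), replace each $(t,\lnot q)$ by $(t,N_q(a))$ with fresh $N_q$ and~$a$. Order the time points arbitrarily, and let $\Theta_\Smc:=\Box_P\bigwedge_q(N_q(a)\to\lnot q)$.
\end{proof}

The ABoxes of~\cite{BT} may also contain negated assertions and assertions $\exists R(a)$. The former can be removed by this encoding, adding $\Theta_\Smc$ as a conjunct to the TCQ, and the latter by using fresh individuals. Our upper bounds therefore cover them.

Let $q_1,\dots,q_r$ be the CQs in~$\Phi$. A \emph{world} is a set $w\subseteq\{1,\dots,r\}$. The history $K(w,t)$ contains, at time point~$t$, the atoms of each~$q_j$ with $j\in w$, using fresh individuals for the variables, as well as $\lnot q_j$ for each $j\notin w$. We view the ABoxes of the TKB as a history~$J$ with time points $0,\dots,n$.

\begin{lemma}[{see \cite[Lem.~4.7]{BBL}}]\label{lem:bbl}
$\Phi$ is satisfiable iff there are worlds $w_0,\dots,w_n$ and a set~$W$ of worlds such that
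\begin{enumerate}
\item[\textnormal{(t)}] some infinite continuation of $w_0\dots w_n$ by worlds from~$W$ satisfies $\Phi$ at~$n$, where each $q_j$ is read as a proposition; and
\item[\textnormal{(r)}] $J\cup\bigcup_{t\le n}K(w_t,t)\cup\bigcup_{w\in W}K(w,t_w)$ is satisfiable, where the $t_w$ are fresh time points.
\end{enumerate}
\end{lemma}

This does not depend on the ontology language. A model of~$\Phi$ determines the worlds, and a model for~(r) is arranged along the sequence from~(t) by repeating the interpretations at the~$t_w$. Condition~(r) is known as \emph{r-satisfiability}.

\section{Characterizing r-Satisfiability}\label{sec:char}

The difficulty in Lemma~\ref{lem:bbl} is that (r) depends on all worlds at once. Our aim is to test each time point separately and to record only a constant amount of information about the result.

\begin{definition}[Separable]\label{def:sep}
$(\Omc,\Sigma)$ is \emph{separable} if the following holds for every history~$J$ and all facts $f,g$ with different time points, where $C$ is the set of individuals in $f$ and~$g$:
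\[\text{if }(J+f)\oplus_C(J+g)\text{ is satisfiable, then so is }J+f+g.\]
\end{definition}

\begin{definition}[Bounded]
A schema~$\Smc$ is \emph{bounded} if there is a number~$b$ such that every unsatisfiable $\Smc$-history has an unsatisfiable subset of at most $b$ facts. $(\Omc,\Sigma)$ is \emph{bounded} if every schema is.
\end{definition}

\begin{example}\label{ex:nonsep}
Let $\Omc=\{\exists R.A\sqsubseteq B\}$ and $\Sigma=\{B\}$. Consider $J=\{(s,R(b,a)),(t,M(b))\}$, $f=(s,A(a))$, and $g=(t,\lnot\exists x.M(x)\land B(x))$. Then $J+f+g$ is unsatisfiable. In the sum over $C=\{a\}$, only the first copy of~$b$ has to satisfy~$B$, while $g$ concerns only the second copy. Hence $(\Omc,\Sigma)$ is not separable.
\end{example}

Separability extends from two facts to arbitrarily many.

\begin{lemma}\label{lem:split}
Let $(\Omc,\Sigma)$ be separable and $J,K$ be histories. Let $C$ be a set of individuals that contains those of~$K$, and $T$ be a finite, non-empty set that contains the time points of~$K$. Denote by $K_t$ the facts of~$K$ at~$t$. Then $J\cup K$ is satisfiable iff the sum~$Z$ over~$C$ of the histories $J\cup K_t$, $t\in T$, is satisfiable.
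\end{lemma}
\begin{proof}
($\Rightarrow$) $Z$ is a preimage of $J\cup K$.

($\Leftarrow$) We write $\oplus$ for $\oplus_C$. By induction on the size of $K'\subseteq K$, we show for all~$Y$ that $Y\oplus Z\oplus(J\cup K')$ is satisfiable whenever $Y\oplus Z$ is. If $K'$ has at most one time point, then $J\cup K'$ maps into~$Z$ while fixing~$C$, which gives the claim.

Otherwise, choose $f,g\in K'$ with different time points, and let $J':=J\cup(K'\setminus\{f,g\})$. By two applications of the induction hypothesis, $Y\oplus Z\oplus(J'+f)\oplus(J'+g)$ is satisfiable. Let $J'':=J'\oplus Y\oplus Z$. The sum of $J''+f$ and $J''+g$ from Definition~\ref{def:sep} maps into the former history, by identifying the two copies of $Y\oplus Z$ and of~$C$. By separability, $J''+f+g$ is satisfiable, as required.
\end{proof}

For a schema~$\Smc$, a finite set~$B$ of nodes, and $\Smc$-histories $X,Y$, we write $X\equiv_BY$ if $X\oplus_BZ$ and $Y\oplus_BZ$ are equisatisfiable for every $\Smc$-history~$Z$.

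\begin{lemma}\label{lem:index}
The relation $\equiv_B$ has finite index if $\Smc$ is bounded. It also has finite index if $\Omc$ is formulated in \ALCHI or by frontier-guarded rules, and then a bound on the index can be computed from $\Omc$, $\Smc$, and~$|B|$.
\end{lemma}

\section{Data Complexity}\label{sec:upper}

For separable ontologies, a TCQ adds only a regular language to the satisfiability problem for histories. Let $C$ be the set of individuals in~$\Phi$. Let $\Smc_\Phi$ be the schema with the predicates of $\Omc$ and~$\Phi$ and with the CQs of~$\Phi$, whose individuals are turned into free variables. ABox atoms over other predicates can be ignored.

\begin{theorem}\label{thm:upper}
Let $(\Omc,\Sigma)$ be separable and $\Phi$ be a TCQ.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $\Smc_\Phi$ is bounded, then satisfiability of~$\Phi$ is in \ALT.
\item If $\equiv_C$ has finite index and satisfiability of $\Smc_\Phi$-histories is in \PT, then satisfiability of~$\Phi$ is in \PT.
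\end{enumerate}
\end{theorem}
\begin{proof}
In both cases, the classes $[X]$ of $\equiv_C$ form a finite commutative monoid under~$\oplus_C$. Each class contains only satisfiable or only unsatisfiable histories. For $t\in\{0,\dots,n,*\}$, where $*$ is a fresh time point, let $\lambda_t$ be the function
\[w\mapsto[J\cup K(w,t)].\]
These functions are letters of a fixed finite alphabet. We apply Lemma~\ref{lem:split} to the history in~(r). Each fresh individual occurs in only one summand, so the sum can be taken over~$C$. Hence (r) holds iff
\[\prod_{t\le n}\lambda_t(w_t)\cdot\prod_{w\in W}\lambda_*(w)\]
is a class of satisfiable histories.

For fixed~$W$, the words $w_0\dots w_n$ that satisfy~(t) form a regular language. To see this, take a B\"uchi automaton expressing that $\Phi$ holds at a marked position. Mark position~$n$, and accept in those states from which some unmarked infinite word over~$W$ is accepted.

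A finite automaton that reads $\lambda_0\dots\lambda_n\lambda_*$ can thus guess $W$ and the~$w_t$, check~(t), and compute the product. So $\Phi$ is satisfiable iff this word belongs to a fixed regular language.

It remains to compute the letters. Finitely many fixed histories~$Z$ suffice to distinguish all classes. Hence $\lambda_t$ is determined by constantly many satisfiability tests for histories $(J\cup K(w,t))\oplus_CZ$. This proves~(b).

In case~(a), such a test asks whether the input, extended by constantly many facts, has an unsatisfiable subset of at most $b$ facts. This is a first-order property of the input and~$t$. The claim follows since \ALT contains all regular languages and is closed under first-order reductions~\cite{BIS}.
\end{proof}

The \ALT-hardness proof in~\cite[Thm.~6.1]{BT} uses the empty ontology and only concept atoms about a single individual. With fresh concept names, it applies to every satisfiable ontology. This completes the proof of Theorem~\ref{thm:main}(a).

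\section{Frontier-Complete Rules}\label{sec:fc}

Separability already follows from a condition on the flexible atoms.

\begin{lemma}\label{lem:product}
Let $\Omc$ consist of Horn rules in which every flexible body atom contains the frontier. Then $(\Omc,\Sigma)$ is separable.
\end{lemma}
\begin{proof}
Let $f$ and $g$ have the time points $s\ne t$, and let $(\Imc_v)_v$ be a model of the sum with domain~$\Delta$. For a node~$x$, we denote its two copies by $x_1$ and~$x_2$; these coincide for $x\in C$.

We define a family over $\Delta\times\Delta$. An individual~$a$ denotes the pair of the values of $a_1$ and~$a_2$. At time point~$v$, we use the direct product $\Imc_{v_1}\times\Imc_{v_2}$. At~$s$ we add a copy of $\Imc_{s_1}$ on the diagonal, and at~$t$ a copy of~$\Imc_{t_2}$. This adds no rigid atoms, so the family agrees on~$\Sigma$.

The atoms of~$J$ hold in the products. If $f$ or $g$ is an atom, then it holds on the diagonal. The first projection is a homomorphism into $\Imc_{v_1}$ for $v\ne t$, and the second one is a homomorphism into $\Imc_{v_2}$ for $v\ne s$. Hence all constraints and all negated CQs of $J+f+g$ are satisfied.

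The other rules are preserved by products. We thus only need to consider a match of a body that uses an added atom, say at~$s$. This atom is flexible, so the frontier is mapped to the diagonal. The first projection of the match is a match in~$\Imc_{s_1}$. The head holds there, and therefore also in the diagonal copy.
\end{proof}

\begin{example}
The ontology of Example~\ref{ex:nonsep} is separable for $\Sigma=\{A,B\}$. It is also bounded, since every derived atom follows from two facts. All TCQs are then in \ALT.

Now let $\Omc=\{\exists R.A\sqsubseteq A,\ \exists R.\top\sqcap\exists R^-.\top\sqsubseteq\bot\}$ and $\Sigma=\{A\}$. Again, Lemma~\ref{lem:product} applies. A single consistent ABox has no $R$-path of length two. However, $A$ propagates along arbitrarily long paths whose edges lie at different time points, so $(\Omc,\Sigma)$ is not bounded. By the results below, all TCQs are in \PT and some are \LS-hard.
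\end{example}

In the chase of frontier-complete rules, all atoms about an unnamed element descend from a single rule application to named individuals. In Appendix~\ref{app:fc}, we use this to show the following.

\begin{lemma}\label{lem:fc}
If $\Omc$ consists of frontier-complete rules, then $(\Omc,\Sigma)$ is bounded. For predicates of bounded arity, TCQ satisfiability is in \PS in combined complexity.
\end{lemma}

Theorem~\ref{thm:fc} follows from Section~\ref{sec:upper}, Lemmas~\ref{lem:product} and~\ref{lem:fc}, and the \PS-hardness of LTL~\cite{SC}.

\section{Lower Bounds}\label{sec:lower}

All reductions in this section are first-order.

\subsection{Ontologies That Are Not Separable}

\begin{theorem}\label{thm:np}
If $(\Omc,\Sigma)$ is not separable, then satisfiability of some TCQ is \NP-hard.
\end{theorem}
\begin{proof}
Let $J$, $f=(s,\alpha)$, and $g=(t,\beta)$ violate Definition~\ref{def:sep}, and let $\Smc$ be a schema for~$J$. We reduce from 3-SAT. For each occurrence~$o$ of a literal, take a copy~$J_o$ of~$J$ in which all nodes outside of~$C$ are fresh. Let $s_o,t_o$ be the copies of $s,t$. We encode these histories as in Lemma~\ref{lem:encode} and order the time points as follows, using fresh ground atoms as markers.
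\begin{itemize}
\item Each variable has a block of consecutive time points, with one slot for every occurrence in the formula. If $o$ is an occurrence of this variable, then its slot is~$s_o$ and is marked with $\mathsf{Pos}$ or $\mathsf{Neg}$ according to its sign. All slots but the last are marked with $\mathsf{Same}$.
\item For each clause, its three time points~$t_o$ are consecutive, and the first is marked with~$\mathsf{Cl}$.
\end{itemize}
With another fresh ground atom~$V$, the TCQ is the conjunction of $\Theta_\Smc$ and
\begin{gather*}
\Box_P\big(\mathsf{Same}\to(V\leftrightarrow\Next V)\big),\qquad
\Box_P\big(((\mathsf{Pos}\land\lnot V)\lor(\mathsf{Neg}\land V))\to\alpha\big),\\
\Box_P\big(\mathsf{Cl}\to(\beta\lor\Next\beta\lor\Next\Next\beta)\big).
\end{gather*}
In a model, $V$ defines a truth assignment. Every clause has an occurrence~$o$ such that $\beta$ holds at~$t_o$. Since $J+f+g$ is unsatisfiable, $\alpha$ fails at~$s_o$, and so $o$ is true.

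Conversely, given a satisfying assignment, add $(s_o,\alpha)$ to~$J_o$ if $o$ is false, and $(t_o,\beta)$ if $o$ is true. The union of these histories is a preimage of $(J+f)\oplus_C(J+g)$, and thus has a model. We satisfy the TCQ by interpreting the markers as asserted and $V$ according to the assignment.
\end{proof}

\subsection{Ontologies That Are Not Bounded}

A history has \emph{width} at most~$\delta$ if it has a tree decomposition with at most $\delta$ nodes per bag, where the nodes of each fact must share a bag. The \emph{individual width} is defined in the same way, but ignores time points. An \emph{obstruction} is an unsatisfiable history all of whose proper subsets are satisfiable.

\begin{lemma}\label{lem:pump}
Let $\Omc$ be formulated in \ALCHI or by frontier-guarded rules. Given $\Smc$ and~$\delta$, one can compute a number~$N$ with the following property. If some $\Smc$-obstruction of width at most~$\delta$ has more than $N$ facts, then $\Smc$ is not bounded, and satisfiability of $\Smc$-histories is \LS-hard.
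\end{lemma}
\begin{proof}
Take a rooted binary tree decomposition of such an obstruction~$M$ in which each fact is assigned to a vertex of its own. Starting at the root, we always descend to the subtree with more facts. A step from $i$ facts leaves at least $(i-1)/2$. This yields at least $\log_2N$ sets $M_1\subsetneq M_2\subsetneq\cdots\subseteq M$ such that the set~$B_i$ of nodes shared by $M_i$ and $M\setminus M_i$ has size at most~$\delta$.

By the sunflower lemma, we can pass to a subsequence in which $B_i=B\cup\bar x_i$. Here the tuples~$\bar x_i$ are disjoint from~$B$ and from each other, and have the same length and sorts. For $i<j$, the segment $M_j\setminus M_i$ shares only $B,\bar x_i,\bar x_j$ with the rest of~$M$. We color the pair $(i,j)$ by the $\equiv$-class of this segment, after renaming $B,\bar x_i,\bar x_j$ to fixed nodes. By Lemma~\ref{lem:index} and Ramsey's theorem, a computable~$N$ guarantees four indices, say $1,2,3,4$, all of whose pairs have the same color.

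Let $E:=M_2\setminus M_1$, $L:=M_2$, and $R:=M\setminus M_3$. Juxtaposition denotes the union of copies that share~$B$ and in which the right tuple of each copy is identified with the left tuple of the next. The segment $M_3\setminus M_1$ is the juxtaposition of $M_2\setminus M_1$ and $M_3\setminus M_2$. Hence $EE$ is equivalent to~$E$, and so is $E^j$ for every $j\ge1$.

Moreover, $L$ ends with~$E$, and $R$ starts with the equivalent segment $M_4\setminus M_3$. So $LE^j$ is equivalent to~$L$, and $E^jR$ to~$R$. Now $LER$ is equisatisfiable with~$M$, and $L\oplus_BR$ is a copy of a proper subset of~$M$. For all $j\ge0$, we conclude that
\[LE^jR\text{ is unsatisfiable},\qquad LE^j\oplus_BE^jR\text{ is satisfiable}.\]
A subset of $LE^jR$ with fewer than $j$ facts does not need one of the copies of~$E$. It is then a preimage of $LE^j\oplus_BE^jR$. Thus $\Smc$ is not bounded.

Given the edges of a directed path with $j$ vertices and two vertices $u\ne v$, it is \LS-complete under first-order reductions to decide whether $u$ precedes~$v$~\cite{Ete}. Delete the edge entering~$u$ and the edge leaving~$v$. Give each vertex its own tuple of nodes, and put a copy of~$E$ on each remaining edge, $L$ at~$u$, and $R$ at~$v$. If $u$ precedes~$v$, then the result contains some $LE^iR$. Otherwise, it is a preimage of $LE^j\oplus_BE^jR$.
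\end{proof}

We therefore look for obstructions of small width. For Horn rules, they are provided by a Datalog rewriting, where a history is viewed as a relational structure over its nodes.

\begin{lemma}\label{lem:datalog}
Let $\Omc$ consist of frontier-guarded Horn rules. For every schema~$\Smc$, one can compute a Datalog program that defines the unsatisfiable $\Smc$-histories. In particular, satisfiability is in \PT, and there is a computable~$\delta$ such that every unsatisfiable $\Smc$-history has an unsatisfiable preimage of width at most~$\delta$.
\end{lemma}

For \ALCHI, we need two steps. The first uses CSPs and controls only the individuals. The second uses separability to control the time points. All preimages are over the same schema.

\begin{lemma}\label{lem:alchi}
Let $\Omc$ be an \ALCHI ontology and $\Smc$ be a plain schema. Then at least one of the following holds.
\begin{enumerate}[label=\textnormal{(\alph*)}]
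\item For some~$\delta$, every unsatisfiable $\Smc$-history has an unsatisfiable preimage of individual width at most~$\delta$.
\item For some schema and some~$\delta$, there are arbitrarily large obstructions of width at most~$\delta$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:width}
If $(\Omc,\Sigma)$ is separable, then every unsatisfiable history of individual width at most~$\delta$ has an unsatisfiable preimage of width at most $\delta+1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Theorem~\ref{thm:np}, we can assume that $(\Omc,\Sigma)$ is separable and some schema~$\Smc$ is not bounded. By Lemma~\ref{lem:encode}(a), we can take $\Smc$ to be plain. By Lemmas~\ref{lem:pump} and~\ref{lem:encode}(b), it suffices to find arbitrarily large obstructions of a fixed schema and width.

In case~(b) of Lemma~\ref{lem:alchi}, we are done. Otherwise, Lemmas~\ref{lem:datalog}--\ref{lem:width} yield a~$\delta$ such that every unsatisfiable $\Smc$-history has a preimage that is an obstruction of width at most~$\delta$. The image of this obstruction is unsatisfiable. A bound on the size of these obstructions would hence make $\Smc$ bounded.
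\end{proof}

\section{TCQ Entailment Beyond \textsc{ALogTime}}\label{sec:beyond}

In rule form, disjunction is either redundant or causes hardness. The argument is a variant of the one for the disjunction property in~\cite{LW}.

\begin{lemma}\label{lem:ruleform}
Given an \ALCHI ontology~$\Omc$ in rule form, one can compute either an equivalent \ELHI ontology, or a schema that is not bounded and has an \NP-hard satisfiability problem.
\end{lemma}
\begin{proof}
In each CI, keep a minimal set of disjuncts for which the CI is still entailed by~$\Omc$. If the result is not in \ELHI, then it contains some $C\sqsubseteq D_1\sqcup\dots\sqcup D_j$ with $j\ge2$. For $i\in\{1,2\}$, minimality yields a model of~$\Omc$ with an element of~$C$ that satisfies $D_i$ and no other disjunct. We read $D_1$ as true and $D_2$ as false.

Given a 3-CNF, we build a history with one time point. For each variable~$v$, it contains the atoms of $C(a_v)$, with fresh individuals for the quantified variables, and $\lnot D_i(a_v)$ for all $i\ge3$. For each clause, it contains the negation of the CQ $D_{i_1}(a_{v_1})\land D_{i_2}(a_{v_2})\land D_{i_3}(a_{v_3})$ that describes the falsifying assignment.

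Every model yields a satisfying assignment. Every satisfying assignment yields a model, namely a disjoint union of copies of the two models above. The schema is not bounded because there are arbitrarily large minimal unsatisfiable 3-CNFs.
\end{proof}

Without rigid roles, we can instead apply the dichotomy theorem for CSPs.

\begin{lemma}\label{lem:dich}
Let $\Omc$ be an \ALCHI ontology, let $\Sigma$ contain only concept names, and let $\Smc$ be a plain schema with connected CQs. Then satisfiability of $\Smc$-histories is in \PT or \NP-hard.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Assume that no TCQ has a \coNP-hard entailment problem. Then $(\Omc,\Sigma)$ is separable by Theorem~\ref{thm:np}, and no schema has an \NP-hard satisfiability problem by Lemma~\ref{lem:encode}(b).

It follows that satisfiability of $\Smc_\Phi$-histories is in \PT for every~$\Phi$. For Horn rules this is Lemma~\ref{lem:datalog}, and rule form reduces to that case by Lemma~\ref{lem:ruleform}. Without rigid roles, we use Lemmas~\ref{lem:encode}(a) and~\ref{lem:dich}. Now Lemma~\ref{lem:index} and Theorem~\ref{thm:upper}(b) apply.
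\end{proof}

For frontier-guarded Horn rules, this shows that separability alone implies membership in \PT. Finally, Theorem~\ref{thm:main}(d) follows from Lemma~\ref{lem:ruleform} and the next result.

\begin{lemma}\label{lem:decide}
Given an \ELHI ontology~$\Omc$ and~$\Sigma$, it is decidable whether $(\Omc,\Sigma)$ is both separable and bounded.
\end{lemma}

\section{Conclusions}

We have shown that the \ALT bound for TCQs over \DLh is an instance of a general criterion. Unless $\ALT=\LS$, this criterion is exact for all of \ALCHI and for frontier-guarded Horn rules, with any rigid predicates. Frontier-complete rules always satisfy it.

Two questions remain open. First, we have not proved the dichotomy between \PT and \coNP for \ALCHI ontologies that have rigid roles and are not in rule form. Passing to the normal form does not settle this, because queries and data could then use the fresh concept names. Second, we have shown the criterion to be decidable only for ontologies in rule form, and we do not know the exact complexity of this decision problem.

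\appendix

\section{Proofs for Section~\ref{sec:char}}

We allow domain elements as parameters in CQs, and consider only the predicates of the ontology and the schema at hand.

\begin{lemma}\label{lem:glue}
Let $\Imc,\Imc'$ be models of a set of frontier-guarded rules whose bodies have at most $m$ variables. Assume that their domains intersect in~$C$, and that they satisfy the same $m$-CQs with parameters in~$C$. Then every $m$-CQ with parameters in~$\Imc$ that holds in $\Imc\cup\Imc'$ holds in~$\Imc$, and likewise for~$\Imc'$. Moreover, $\Imc\cup\Imc'$ satisfies the rules.
\end{lemma}
\begin{proof}
The atoms of a match that do not hold in~$\Imc$ hold in~$\Imc'$. If we replace their elements outside of~$C$ by variables, they form an $m$-CQ with parameters in~$C$. This CQ also holds in~$\Imc$, which yields a match inside~$\Imc$.

In a match of a rule body, the frontier lies in $\Imc$ or in~$\Imc'$, since it is guarded. By the first claim, the body holds there for the same frontier, and hence so does the head.
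\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:index}]
Let $\Smc$ be bounded by~$b$. Then $X\oplus_BZ$ is unsatisfiable iff $X_0\oplus_BZ$ is unsatisfiable for some $X_0\subseteq X$ with $|X_0|\le b$. Up to renaming outside of~$B$, there are finitely many such~$X_0$, which gives the first claim.

For the second, we can replace an \ALCHI ontology by its normal form, with fresh names outside of~$\Smc$. Let $m$ bound the number of variables in rule bodies and in the CQs of~$\Smc$. Let $C$ and $S$ be the individuals and the time points in~$B$. The \emph{type} of an interpretation is the set of Boolean $m$-CQs with individuals from~$C$ that it satisfies. The \emph{profile} of a model $(\Imc_t)_{t\in T}$ with $S\subseteq T$ consists of the set of types of all~$\Imc_t$ and of the type of~$\Imc_s$ for each $s\in S$. There is a computable bound on the number of profiles.

It suffices to show that $X\oplus_BZ$ is satisfiable iff $X$ and $Z$ have models with the same profile. A model of the sum serves for both. Conversely, take two such models $(\Imc_t)_t$ and $(\Imc'_t)_t$. After cloning and renaming, their domains intersect exactly in~$C$. For $s\in S$, we use $\Imc_s\cup\Imc'_s$. Every other member of either family is united with a member of the other family that has the same type. All these unions agree on~$\Sigma$. By Lemma~\ref{lem:glue}, they satisfy~$\Omc$ and the negated CQs of both histories.
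\end{proof}

\section{Proofs for Section~\ref{sec:fc}}\label{app:fc}

Let $\Omc$ be frontier-complete, and fix finite, non-empty sets of individuals and of time points~$T$. A \emph{seed} is a pair $(t,p)$, where $p$ is a Boolean CQ over these individuals. We start with finitely many seeds, turn their variables into nulls, and run the chase of~$\Omc_T$ without the constraints. If a rule application at~$t$ maps the frontier to individuals~$\bar c$, then we regard $(t,\eta(\bar c))$ as a further seed, where $\eta$ is the head. We skip the application if this seed is already present.

\begin{lemma}\label{lem:seeds}
Let a Boolean CQ~$q$ with $\ell$ atoms have a match at~$t$ at some stage of this chase. Then $q$ is implied by a conjunction of at most $\ell$ CQs, each of which is entailed at~$t$ by a single seed present at that stage. Each of these seeds contains all individuals of some atom of the match.
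\end{lemma}
\begin{proof}
We assign each null and atom to a seed, such that an atom and its nulls always have the same seed. The atoms and nulls of a seed are assigned to it. Every other rule application has a null in its frontier. All body atoms contain this null, so they and all nulls in the frontier have the same seed. We assign the new atoms and nulls to that seed.

By induction, the atoms assigned to a seed contain only individuals of that seed, and they map homomorphically into every model of~$\Omc_T$ and the seed. We now split the match according to the seeds. Different parts share no nulls, so replacing the nulls by variables yields the required CQs.
\end{proof}

We also use the following observation, which holds because satisfiability is inherited by preimages:
\begin{equation}\label{eq:move}
\text{if $(t',p)$ entails a CQ at $t\ne t'$, then so does $(t'',p)$, for every $t''$.}
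\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:fc}]
\emph{Boundedness.} Fix a schema, let $k\ge1$ bound the arities, and let $\ell$ bound the number of atoms in rule bodies and in the CQs of the schema. Given a history~$J$, we start the chase with its atoms as seeds. If $J$ is unsatisfiable, then the chase matches the body of a constraint or a CQ that $J$ forbids. By Lemma~\ref{lem:seeds}, it suffices to show that every seed is entailed by boundedly many facts of~$J$.

Applying the lemma to the rule body shows that a derived seed $(t,\eta(\bar c))$ is entailed by at most $\ell$ earlier seeds, which we call its \emph{parents}. Each parent contains all of~$\bar c$. By~\eqref{eq:move}, we can assume that a parent $(t',p)$ with $t'\ne t$ is the earliest of all seeds with the CQ~$p$.

Along a chain of parents, no seed repeats, and the set of individuals can only grow. It thus takes at most $k+1$ values. There is a constant~$\kappa$ that bounds the number of different CQs in seeds with a given set of individuals. While this set stays the same, at most $\kappa$ consecutive seeds have the same time point. The time point changes at most $\kappa$ times, since each change leads to an earliest seed. Chains hence have length at most $(k+1)\kappa(\kappa+1)$, and every seed has boundedly many ancestors.

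\medskip\noindent
\emph{Atemporal entailment.} Let the arity be bounded. We first show that CQ entailment from an ABox and frontier-complete rules is in \PS. We use that CQ entailment is in \PS for linear rules, which have one body atom, even for unbounded arity~\cite{JK,CGL09}. Constraints can be checked as queries, so we omit them.

For each rule~$\rho$ with head $\exists\bar z.\psi(\bar x,\bar z)$, introduce a predicate~$H_\rho$ and linear rules that derive each atom of~$\psi$ from $H_\rho(\bar x,\bar z)$. We treat the ABox as one more head~$\rho_0$ with empty frontier, and replace it by a single $H_{\rho_0}$-atom that lists all individuals.

A \emph{candidate} is a linear rule $H_\rho(\bar x',\bar z)\to\exists\bar z'.H_{\rho'}(\bar y,\bar z')$. Here $\rho'$ is a given rule, $\bar x'$ arises from~$\bar x$ by identifying variables, and $\bar y$ is a tuple over $\bar x',\bar z$. Since frontiers have bounded size, there are polynomially many candidates. We repeatedly add a candidate if its body, viewed as an ABox, and the current linear rules entail the body of~$\rho'$ with frontier~$\bar y$. This takes polynomial space. It is sound, as can be seen by interpreting each $H_\rho$ by~$\psi$.

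For completeness, we show that the chase of the final linear rules satisfies each given rule~$\rho'$. Consider a match of its body. Let $h$ be the atom in which the youngest element of the frontier was created, or the initial atom if the frontier is empty. All atoms of the match descend from~$h$, and all elements of the frontier occur in~$h$. The corresponding candidate has therefore been added, and the head of~$\rho'$ holds.

\medskip\noindent
\emph{TCQ satisfiability.} As in~\cite{BT}, we guess a polynomial amount of information that makes the time points independent. Let $P$ contain the ABox atoms, the CQs of~$\Phi$, and all rule heads instantiated with individuals of the input (we add one individual if there is none). This set has polynomial size. For $\Delta\subseteq\Gamma\subseteq P$, the history $Z(\Gamma,\Delta)$ asserts $\Delta$ at a time point~$t$ and each member of~$\Gamma$ at a time point of its own, with fresh individuals for the variables.

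We say that $\Gamma$ \emph{admits} an ABox~$\Amc$ and a world~$w$ if there is a $\Delta\subseteq\Gamma$ such that
\begin{itemize}
\item $\Amc\subseteq\Delta$, and $q_j\in\Delta$ iff $j\in w$;
\item $Z(\Gamma,\Delta)$ is satisfiable, and $\Delta$ contains every member of~$P$ that it entails at~$t$.
\end{itemize}
Since the ontologies $\Omc_T$ are again frontier-complete, this can be checked in \PS.

We claim that (r) holds iff some~$\Gamma$ admits all $(\Amc_t,w_t)$ and all $(\emptyset,w)$ with $w\in W$. Given a model, let $\Delta_t$ contain the members of~$P$ that hold at~$t$, and let $\Gamma$ be the union of these sets.

Conversely, given the sets~$\Delta_t$, start the chase with all seeds $(t,p)$, $p\in\Delta_t$. As long as no new seed has appeared, Lemma~\ref{lem:seeds} and~\eqref{eq:move} show that every CQ matched at~$t$ is entailed by $Z(\Gamma,\Delta_t)$. A first new seed would thus already belong to its~$\Delta_t$, so there is none. For the same reason, the chase matches no constraint and no forbidden~$q_j$. It is hence a model for~(r).

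We guess $\Gamma$ and run the polynomial-space procedure for LTL~\cite{SC}, which guesses the worlds one after the other. We require $\Phi$ to hold at~$n$, and check that $\Gamma$ admits each world together with its ABox, which is empty after~$n$.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:datalog}]
Let $k\ge1$ bound the arities in $\Omc$ and~$\Smc$ and the number of free variables of the CQs in~$\Smc$. Let $m$ and $\ell\ge1$ bound the numbers of variables and atoms in these CQs and in rule bodies. A \emph{statement} is a pair $(t,p)$, where $p$ is a Boolean $m$-CQ with at most $k$ individuals over the predicates of $\Omc$ and~$\Smc$.

We \emph{saturate} a history~$J$ over a finite set of nodes that includes its own, as follows. Take any set of facts and statements obtained so far that has at most $\ell k$ individuals. Add every statement it entails, and add $\bot$ if it is unsatisfiable.

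If two time points other than that of the conclusion carry the same premises, then one of them can be dropped. Each step hence needs only boundedly many nodes, and saturation is described by a finite Datalog program. The program is sound. It is computable because CQ entailment is decidable for frontier-guarded Horn rules~\cite{BLMS}.

Assume that $\bot$ is not derived. For each set~$D$ of at most $k$ individuals, let $\Mmc_D$ be a universal model of the derived statements whose individuals belong to~$D$. Its domain consists of~$D$ and of elements that occur in no other~$\Mmc_{D'}$. We show that $\Mmc:=\bigcup_D\Mmc_D$ is a model of~$J$.

Consider a match in~$\Mmc$ at~$t$ of a rule body or a CQ of~$\Smc$ whose frontier or free variables are mapped into~$\Mmc_{D_0}$. Assign each atom that does not hold in $\Mmc_{D_0}$ to some $\Mmc_D$ in which it holds. For each of these at most $\ell$ sets~$D$, replace the unnamed elements in its atoms by variables. This gives a statement, which has been derived because $\Mmc_D$ is universal.

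Together, these statements entail the statement that consists of all assigned atoms, with variables for all elements outside of~$D_0$. It has been derived as well, and hence holds in~$\Mmc_{D_0}$. We obtain a match inside $\Mmc_{D_0}$ with the same values for the frontier or the free variables.

Every frontier lies in some~$\Mmc_{D_0}$, so $\Mmc$ satisfies the rules. If $\Mmc$ violated a fact $(t,\lnot q(\bar c))$, then $(t,q(\bar c))$ and $\bot$ would have been derived.

Finally, we unfold a derivation of~$\bot$ into a tree, using fresh nodes for the variables that occur only in the body of a Datalog rule. This gives a preimage of~$J$ on which $\bot$ is derived. Its width is bounded by the number of variables per Datalog rule.
\end{proof}

For Lemma~\ref{lem:alchi}, we consider finite relational structures in which all relations have the same arity $m\ge2$. We call their atoms \emph{edges}. Cycles and girth refer to the incidence multigraph, with length measured in edges, so a repeated entry is a cycle of length one. We need the sparse incomparability lemma~\cite{FV} with fibers whose size is independent of the structure.

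\begin{lemma}\label{lem:sparse}
For every non-empty structure~$H$ and all $\gamma,d$, there is a number~$K$ with the following property. Let $D$ be a structure in which every edge meets at most $d$ others. Then there is a structure~$D'$ on $D\times[K]$ of girth greater than~$\gamma$ such that the projection is a homomorphism $D'\to D$, and $D'\to H$ implies $D\to H$.
\end{lemma}
\begin{proof}
Let $c:=|H|$. For each of $d+1$ colors, draw $16mc^mK$ tuples from $[K]^m$ independently and uniformly. A \emph{box} is a product of $m$ subsets of~$[K]$ of size at least $K/c$. By the Chernoff bound, a given box receives fewer than $8mK$ tuples of a given color with probability at most $e^{-2mK}$. There are at most $2^{mK}$ boxes.

Among the drawn tuples, there are $O(K^j)$ potential cycles of length~$j$, and each has probability~$K^{-j}$. For large~$K$, we can hence destroy all cycles of length at most~$\gamma$ by deleting fewer than $K$ tuples. Every box then still contains a tuple of every color.

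Color the edges of~$D$ such that intersecting edges have different colors. For each edge $R(x_1,\dots,x_m)$ and each tuple $(i_1,\dots,i_m)$ of the same color, let $D'$ contain the edge $R((x_1,i_1),\dots,(x_m,i_m))$. The projection to~$[K]$ is locally injective on the incidence multigraphs, so $D'$ has girth greater than~$\gamma$. Given a homomorphism $D'\to H$, map each~$x$ to the most frequent value on its fiber. By the property of boxes, this is a homomorphism $D\to H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alchi}]
We replace $\Omc$ by its normal form, with fresh names outside of~$\Smc$. Let $m\ge2$ and $\ell\ge1$ bound the numbers of variables and atoms in rule bodies and in the CQs of~$\Smc$.

Fix a finite, non-empty set~$T$ of time points. Fix also a set~$N$ of facts $(t,\lnot q)$, where $t\in T$ and $q$ is a connected component of a CQ of~$\Smc$. An \emph{$N$-model} is a model of~$N$ indexed by~$T$; for now, we assume that one exists. A positive $\Smc$-history with time points in~$T$ is \emph{good} if it has an $N$-model, and \emph{bad} otherwise.

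\medskip\noindent
\emph{A finite template.} The \emph{type} of an element of an $N$-model records, for each $t\in T$, which $m$-CQs with at most one free variable it satisfies at~$t$. Let $H$ be the structure whose elements are the types realized in $N$-models. For each positive $\Smc$-history~$B$ over~$T$ and the individuals $1,\dots,m$, it has a relation~$R_B$. This relation contains the tuples of types of $1,\dots,m$ in the $N$-models of~$B$.

For a positive history~$A$, the structure $A^\sharp$ contains $R_B(a_1,\dots,a_m)$ whenever $i\mapsto a_i$ maps $B$ into~$A$. For a structure~$D$, the history $D^\flat$ replaces each edge $R_B(\bar x)$ by the copy of~$B$ on~$\bar x$. We claim:
\begin{enumerate}[label=(\roman*)]
\item if $D^\flat$ is good, then $D\to H$;
\item if $D\to H$ and $D$ has girth greater than~$\ell$, then $D^\flat$ is good;
\item if $A^\sharp\to H$, then $A$ is good.
\end{enumerate}
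For (i), map each element to its type.

For (ii), choose for each edge $R_B(\bar x)$ an $N$-model of~$B$ in which $\bar x$ has the prescribed types. These models share no elements except those of~$D$. Their union satisfies~$D^\flat$. Rule bodies and the CQs in~$N$ are connected. A match of one of them therefore lies in the models of a connected set of at most $\ell$ edges, which is acyclic. We unite these models one by one along single elements. By Lemma~\ref{lem:glue}, each step preserves all types and yields an $N$-model. Hence the whole union is an $N$-model.

For (iii), let $\chi\colon A^\sharp\to H$. For each individual~$a$, choose an $N$-model~$\Mmc_a$ in which $a$ has type~$\chi(a)$, with pairwise disjoint domains. Let $\Mmc$ be their union, together with all role atoms that follow from~$A$ by the role inclusions of~$\Omc_T$. For every set~$X$ of at most $m$ individuals, the restriction of~$A$ to~$X$ has an $N$-model~$\Mmc_X$ with the types given by~$\chi$. In particular, $\Mmc$ satisfies the concept atoms of~$A$. It also satisfies the role atoms and the role inclusions.

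Consider a match in~$\Mmc$ of a CQ with at most $m$ variables, and let $X$ contain those~$b$ for which it meets~$\Mmc_b$. Its atoms in~$\Mmc_b$ form a CQ in the type of~$b$, and its other atoms hold in~$\Mmc_X$. The match can thus be reproduced in~$\Mmc_X$ with the individuals fixed. Hence $\Mmc$ satisfies~$N$.

Now let the CQ be the body of a CI, with the frontier mapped into~$\Mmc_a$. The atoms that do not hold in~$\Mmc_a$ form a CQ about~$a$ that holds in~$\Mmc_X$, and therefore in~$\Mmc_a$. So the body and the head hold in~$\Mmc_a$. This proves~(iii).

\medskip\noindent
\emph{Two cases.} The next construction is from~\cite{LLT}. For $n\ge1$, the structure $P_n$ has the elements $(i,\tau,\tau')$ with \emph{level} $0\le i\le n$ and $\tau,\tau'\in H$. On level~$0$ we identify the elements with the same~$\tau$, and on level~$n$ those with the same~$\tau'$. Whenever $R(\bar\tau)$ and $R(\bar\tau')$ hold in~$H$ and the levels $i_1,\dots,i_m$ differ by at most one, there is an edge $R((i_1,\tau_1,\tau_1'),\dots,(i_m,\tau_m,\tau_m'))$.

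Assume first that, for some $T$ and~$N$, no $P_n$ maps to~$H$. The degrees of the~$P_n$ are bounded. Lemma~\ref{lem:sparse} thus yields structures $D_n\not\to H$ of girth greater than~$\ell$, with $K$ independent of~$n$. By~(i), $D_n^\flat\cup N$ is unsatisfiable. Its width is at most $2|H|^2K+|T|$, using bags that consist of $T$ and two adjacent levels.

In a set of fewer than $n$ edges of~$D_n$, no component meets both level~$0$ and level~$n$. Each component therefore maps to~$H$, by projecting to $\tau$ or to~$\tau'$. By~(ii), every obstruction contained in $D_n^\flat\cup N$ has at least $n$ facts. This is case~(b).

Otherwise, for all $T$ and~$N$, some $P_n$ maps to~$H$. Let $A$ be bad. By~(iii) and Lemma~\ref{lem:sparse}, there is a structure $D\to A^\sharp$ of girth greater than $2n+4$ with $D\not\to H$. We take $D$ to have a minimal set of edges.

Suppose that $D$ has a cycle. A shortest one contains edges $e,e'$ whose elements have distance at least~$n$. Choose homomorphisms $\chi\colon D-e'\to H$ and $\chi'\colon D-e\to H$. Then
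\[x\mapsto\big(\min\{n,\operatorname{dist}(x,e)\},\chi(x),\chi'(x)\big)\]
is a homomorphism $D\to P_n$. Indeed, $e$ lies on level~$0$, where only $\chi$ matters, and $e'$ lies on level~$n$, where only $\chi'$ matters. This contradicts $D\not\to H$, so $D$ is acyclic. Hence $D^\flat$ has individual width at most~$m$. It is bad by~(i), and it maps to~$A$ while fixing~$T$.

Finally, let $J$ be an unsatisfiable $\Smc$-history with positive part~$A$ and time points~$T$. Consider all sets~$N$ that choose one component from each negated CQ in~$J$. For each of them, $A$ is bad, and we obtain a bad preimage~$A_N$ as above. If there is no $N$-model, let $A_N:=\emptyset$. We unite all~$A_N$, with disjoint sets of individuals, and add the negated CQs of~$J$. This is a preimage of~$J$ of individual width at most~$m$. It is unsatisfiable, since any model would be an $N$-model of~$A_N$ for some~$N$. This is case~(a).
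\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
Let $J$ be the history and $T$ its set of time points. Take a rooted tree decomposition of the individuals with bags~$B_v$, and assign each fact to a vertex whose bag contains its individuals. Let $J_v$ contain the facts in the subtree of~$v$. Let $C_v$ be the intersection of~$B_v$ with the bag of the parent, which is empty at the root.

From the leaves upward, we construct histories $J'_v=\bigcup_{t\in T}J_{v,t}$ such that:
\begin{enumerate}[label=(\roman*)]
\item all nodes of $J_{v,t}$ outside of $C_v\cup\{t\}$ are fresh, and $J_{v,t}$ has a decomposition of width at most $\delta+1$ with a bag that contains $C_v\cup\{t\}$;
\item $J'_v\to J_v$ by a homomorphism that fixes $C_v\cup T$;
\item if $K$ shares only nodes in $C_v\cup T$ with $J_v\cup J'_v$ and $J_v\cup K$ is unsatisfiable, then so is $J'_v\cup K$.
\end{enumerate}
At the root, $K=\emptyset$ then yields the lemma.

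Let $J^\circ$ be the union of the facts at~$v$ and the histories~$J'_u$ for all children~$u$. We decompose it using the bag~$B_v$ with a neighbor $B_v\cup\{s\}$ for each $s\in T$. To this neighbor we attach the decompositions of all~$J_{u,s}$. Let $J_{v,t}$ be a copy of~$J^\circ$ in which all nodes outside of $C_v\cup\{t\}$ are fresh. Then (i) and (ii) hold.

For (iii), we can rename the other nodes of~$K$ so that they do not occur in~$J^\circ$. Applying (iii) to one child after the other shows that $J^\circ\cup K$ is unsatisfiable. We now use Lemma~\ref{lem:split}, with the individuals in $C_v$ and~$K$ and the time points in $T$ and~$K$. It shows that the sum of the histories $J^\circ\cup K_t$ is unsatisfiable.

This sum maps into $J'_v\cup K$. For $t\in T$, the summand is mapped to $J_{v,t}\cup K_t$. A time point $t\notin T$ does not occur in~$J^\circ$, so its summand can be mapped to $J_{v,s}\cup K_t$ for any $s\in T$.
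\end{proof}

\section{Proofs for Section~\ref{sec:beyond}}

\begin{proof}[Proof of Lemma~\ref{lem:dich}]
We use that atemporal entailment of a fixed union of CQs under a fixed \ALCHI ontology is in \PT or \coNP-complete. This follows from the translation to MMSNP in~\cite{BCLW}, the reduction of MMSNP to CSPs~\cite{FV,Kun}, and the dichotomy theorem of Bulatov and Zhuk~\cite{Bul,Zhuk}.

The \emph{mode} of a time point in a history is the set of CQs negated there. For a non-empty set~$\Lmc$ of modes, consider $\Omc_\Lmc$, which has a copy~$P^N$ of each flexible predicate for each $N\in\Lmc$. For rigid~$P$, let $P^N:=P$. We add a role name $\mathsf{Eq}$ and CIs stating that $\mathsf{Eq}$-neighbors agree on~$\Sigma$. Let $Q_\Lmc$ be the set of ABoxes over $\mathsf{Eq}$ and the copies of the predicates of~$\Smc$ that have a model in which $q^N$ is false for all $q\in N\in\Lmc$. Each $Q_\Lmc$ is in \PT or \NP-complete.

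Let $J$ be a history whose time points have exactly the modes in~$\Lmc$. The ABox~$\Amc_J$ has the individuals $(a,t)$. For every fact $(t,P(\bar a))$, it contains $P^N$ on the $t$-copies of~$\bar a$, where $N$ is the mode of~$t$. It also contains all atoms $\mathsf{Eq}((a,t),(a,t'))$. We claim that $J$ is satisfiable iff $\Amc_J\in Q_\Lmc$.

($\Rightarrow$) For each~$t$, take a copy of the domain. On it, interpret the predicates for the mode of~$t$ as in~$\Imc_t$, and those for every other mode as at some time point with that mode. Since the CQs are connected, the disjoint union is as required, with $\mathsf{Eq}$ interpreted as asserted.

($\Leftarrow$) Take a model with unique names, fix a time point~$t_0$, and let $a$ denote $(a,t_0)$. We obtain $\Imc_t$ from the predicates for the mode of~$t$ by swapping $(a,t)$ with $(a,t_0)$ for all~$a$. This preserves the rigid concept names.

If all $Q_\Lmc$ are in \PT, we are thus done. Otherwise, we reduce an \NP-hard $Q_\Lmc$ to satisfiability of histories. The obstacle is that one individual of a history cannot represent two $\mathsf{Eq}$-neighbors at the same time point. We overcome it by pairwise independent hashing.

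Let $\Amc$ be an ABox with a set~$U$ of $d\ge1$ individuals. We can assume that $\mathsf{Eq}$ is an equivalence relation on~$U$. Let $c:=2^{|\Sigma|}$, and choose a prime $p>2cd^2$ of polynomial size. Fix a map $\rho\colon\mathbb F_p\to U$ whose fibers have size at least $p/(2d)$, and consider the $p^2$ functions $h(i)=\rho(\alpha i+\beta)$ with $\alpha,\beta\in\mathbb F_p$.

The history~$J$ has the individuals $(x,i)$, where $x$ is an $\mathsf{Eq}$-class and $i\in\mathbb F_p$. Under~$h$, the individual $(x,i)$ \emph{plays} $h(i)$ if $h(i)\in x$, and a fixed member of~$x$ otherwise. The time points are the pairs $(N,h)$ with $N\in\Lmc$. At $(N,h)$, we negate the CQs in~$N$. We also assert $P(\bar e)$ whenever $\Amc$ contains $P^N$ on the individuals that $\bar e$ plays under~$h$.

Then $\Amc_J$ maps homomorphically to~$\Amc$. Hence $J$ is satisfiable if $\Amc\in Q_\Lmc$.

Conversely, take a model of~$J$. For each class~$x$, there is a set $Z_x\subseteq\mathbb F_p$ of size at least $p/c$ such that all $(x,i)$ with $i\in Z_x$ agree on~$\Sigma$. For $u\in x$ and random $\alpha,\beta$, the number of $i\in Z_x$ with $h(i)=u$ is a sum of pairwise independent indicators. Its mean is at least $p/(2cd)>d$. By Chebyshev's inequality, it is zero with probability less than~$1/d$.

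So there is a single~$h$ under which every $u\in U$ is played by some $(x,i)$ with $i\in Z_x$. We let $u$ denote this individual, take the copy for~$N$ from time point $(N,h)$, and interpret $\mathsf{Eq}$ as agreement on~$\Sigma$. This shows $\Amc\in Q_\Lmc$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decide}]
We use two decidability results. The first is containment of a Datalog program in a union of CQs~\cite{CV}. The second concerns two consistent Horn-\ALCHI knowledge bases and a signature. It is decidable whether, for all CQs over the signature, every certain answer over the first knowledge base is one over the second~\cite{BKRWZ}.

\medskip\noindent
\emph{Boundedness.} Consider the saturation from the proof of Lemma~\ref{lem:datalog} for the schema that has the predicates of~$\Omc$ and no CQs. Let $\Smc_0$ extend this schema so that all these statements can be negated. Take the program and the width~$\delta$ for~$\Smc_0$ from Lemma~\ref{lem:datalog}, and the number~$N$ from Lemma~\ref{lem:pump}.

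By these lemmas, $\Smc_0$ is bounded iff every unsatisfiable $\Smc_0$-history has an unsatisfiable preimage with at most $N$ facts. This is a containment of the program in a computable union of CQs, so it is decidable.

If $\Smc_0$ is not bounded, we reject. Otherwise, we can compute a number $b\ge N$ such that:
\begin{enumerate}
\item[($\dagger$)] If a satisfiable positive history~$J$ entails a CQ~$q$ with $\ell$ atoms at~$u$, then $q$ is implied by a conjunction of at most $\ell$ CQs. Each of them has at most two individuals and is entailed at~$u$ by at most $b$ facts of~$J$.
\end{enumerate}
To see this, saturate the facts of~$J$ over the predicates of~$\Omc$, using the nodes of $J$ and~$q$ as well as~$u$. Take the model $\bigcup_D\Mmc_D$ and add the other atoms of~$J$. We split a match of~$q$ into single added atoms and parts in the~$\Mmc_D$. Each of the latter is entailed by the statements over~$D$. Boundedly many of these suffice, after dropping time points with the same statements. Each statement is in turn entailed by at most $N$ facts.

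By ($\dagger$) and~\eqref{eq:convex}, every schema is bounded.

\medskip\noindent
\emph{Separability.} We show that separability is equivalent to the following condition, where $C$ is as in Definition~\ref{def:sep}.
\begin{enumerate}
\item[($*$)] Let $J$ be positive, $f$ be an atom at~$s$, and $g$ be an atom at $t\ne s$ or absent. If $J+f+g$ entails a CQ~$q$ at $u\ne s$, then so does $(J+g)\oplus_C(J+f)$.
\end{enumerate}
By taking a CQ over a fresh predicate, we see that ($*$) also transfers unsatisfiability.

Assume separability, and let $\bar b$ list the individuals of $q=q(\bar b)$. Let $J^\circ$ extend~$J$ by the atoms $M_i(b_i)$ at~$u$, with fresh~$M_i$. Let $h:=(u,\lnot\exists\bar x.\bigwedge_iM_i(x_i)\land q(\bar x))$. Then $J^\circ+f+g+h$ is unsatisfiable. So is the sum from Lemma~\ref{lem:split} for $K=\{f,g,h\}$. Since $t,u\ne s$, this sum maps into $(J^\circ+g+h)\oplus_C(J^\circ+f)$. As the $M_i$ are fresh, we obtain~($*$).

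Assume ($*$), and let $J+f+g$ be any unsatisfiable history as in Definition~\ref{def:sep}. We show that the sum is unsatisfiable. We can assume that $J+f$ and $J+g$ are satisfiable. By~\eqref{eq:convex}, there is then an unsatisfiable subset that contains $f$, $g$, and at most one negated CQ.
\begin{itemize}
\item If it is positive, then ($*$) applies directly.
\item If the negated CQ is $g$, we apply the version of ($*$) without~$g$. The case of~$f$ is symmetric.
\item If it is a fact $(u,\lnot q)$ of~$J$, then we can assume $u\ne s$ by symmetry. By~($*$), this fact is violated in the summand $J+g$.
\end{itemize}

It remains to decide~($*$). By adding atoms over a fresh predicate, we can assume that $u$ and the individuals of~$q$ occur in~$J$. Both sides of ($*$) are monotone in~$J$. By ($\dagger$) and the boundedness of~$\Smc_0$, it thus suffices to check ($*$) for $|J|\le b+2$. Up to renaming nodes and flexible predicates outside of~$\Omc$, there are finitely many such tuples $(J,f,g,u)$.

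If $J+f+g$ is unsatisfiable, we check that the sum is unsatisfiable. Otherwise, both histories are consistent knowledge bases over the \ELHI ontology~$\Omc_T$, where $T$ contains all their time points. We then apply~\cite{BKRWZ} with the signature that consists of the rigid predicates and the $u$-copies of the flexible ones.
\end{proof}

\end{document}
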